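\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}

\title{A short proof of the generalized Huygens' principle\\
for a two-phase fluid model in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} We give a short proof of the pointwise space-time
estimates of Wu and Zhou \cite{WZ} for the isothermal Euler equations coupled
by drag to the compressible Navier--Stokes equations. The Green's function is
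never computed. Its low frequency part is a superposition of one-dimensional
pulses, and integration by parts on the sphere produces the Huygens' wave and
the diffusion wave together. The remaining part is controlled in local Sobolev
norms by one Lyapunov inequality, which also gives global existence. All the
convolution estimates are proved, and no $L^2$-decay theory is needed.

\section{Introduction}

We consider the two-phase fluid model
\begin{equation}\label{model}
\left\{\begin{array}{l}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)+\nabla\rho=-\rho(u-v),\\
n_t+\dv(nv)=0,\\
(nv)_t+\dv(nv\otimes v)+\nabla P(n)-\mu\Delta v-(\mu+\lambda)\nabla\dv v=\rho(u-v),
\end{array}\right.
\end{equation}
for $x\in\R^3$ and $t>0$. The inviscid phase has density $\rho$ and velocity
$u$, and the viscous phase has density $n$ and velocity $v$. We assume
$P(n)=An^\gamma$ with $A>0$, $\gamma\ge1$, and $\mu>0$,
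$\frac23\mu+\lambda\ge0$.

Choi \cite{Choi} obtained \eqref{model} formally from a kinetic-fluid system
and constructed global solutions near a constant state. Optimal time decay
rates in the whole space were found by Wu, Zhang and Zou \cite{WZZ} in Sobolev
spaces and by Li and Shou \cite{LiShou} in critical Besov spaces.

Such rates do not show where the solution is concentrated. For the compressible
Navier--Stokes equations this question was studied by Hoff and Zumbrun
\cite{HZ}, Liu and Wang \cite{LW}, and Liu and Noh \cite{LN}. A small localized
disturbance is bounded by a diffusion wave centered at the origin plus a
Huygens' wave centered on the sound cone. This is called the generalized
Huygens' principle, and Wu and Zhou \cite{WZ} established it for \eqref{model}.

Their proof, the only one known to us, expands the eigenvalues and
eigenprojections at zero and at infinity and then treats the sixteen blocks of
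the Green's matrix. It also draws on the Riesz wave estimates of \cite{DW}, a
structure lemma for high frequency singularities, the convolution estimates of
\cite{LN,WW}, and the decay rates of \cite{WZZ}. Recent work on related models,
such as \cite{WZh}, follows the same scheme. Our purpose is to give a direct
proof that needs none of these inputs.

Fix $\bar\rho,\bar n>0$, put $m=\rho u$ and $\omega=nv$, and prescribe
\begin{equation}\label{data}
U|_{t=0}=U_0,\qquad
U=(\varrho,m,\eta,\omega):=(\rho-\bar\rho,\,m,\,n-\bar n,\,\omega).
\end{equation}

\begin{theorem}\label{main}
Let $\|U_0\|_{H^5}\le\varepsilon_0$ with $\varepsilon_0$ sufficiently small.
Then \eqref{model}--\eqref{data} has a unique global classical solution
$U\in C([0,\infty);H^5)$. Suppose in addition that, for some
$r\ge\frac{21}{10}$,
\begin{equation}\label{hyp}
\max_{|\alpha|\le2}|\partial^\alpha(\varrho_0,m_0)|\le\varepsilon_0(1+|x|^2)^{-r},
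\qquad
\max_{|\alpha|\le1}|\partial^\alpha(\eta_0,\omega_0)|\le\varepsilon_0(1+|x|^2)^{-r}.
\end{equation}
Then, with $c=\sqrt{\frac{\bar nP'(\bar n)+\bar\rho}{\bar n+\bar\rho}}$ and for
$|\alpha|\le1$,
\begin{equation}\label{concl}
|\partial^\alpha U|\le
C\varepsilon_0(1+t)^{-\frac{4+|\alpha|}2}\Big(1+\frac{(|x|-ct)^2}{1+t}\Big)^{-\frac32}
+C\varepsilon_0(1+t)^{-\frac{3+|\alpha|}2}\Big(1+\frac{|x|^2}{1+t}\Big)^{-\frac32}.
\end{equation}
\end{theorem}

\begin{remark}
This is Theorem 1.1 of \cite{WZ}, with the endpoint $r=\frac{21}{10}$ included.
Apart from textbook tools, such as the Sobolev, interpolation and Moser
inequalities, we quote only the classical local existence theorem. It is stated
in the proof of Lemma \ref{energy}.
\end{remark}

\begin{remark}
Integrating \eqref{concl} by means of \eqref{int} recovers the $L^p$-rates of
\cite{WZ}: $\|U(t)\|_{L^p}$ is $O((1+t)^{-(2-\frac5{2p})})$ for $1<p\le2$ and
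$O((1+t)^{-\frac32(1-\frac1p)})$ for $2\le p\le\infty$.
\end{remark}

There are four simplifications. First, we write $\xi=k\theta$ with $k\in\R$ and
$\theta\in S^2$. In these variables the low frequency symbol is analytic in $k$
and polynomial in $\theta$. There is no Riesz singularity to cancel, and one
scalar integral covers all modes and all entries. Second, at high frequencies we
only bound the symbol and its derivatives, and this requires no information on
individual eigenvalues. Third, local interpolation with the uniform $H^5$ bound
pays for the derivatives lost in this way, and it also replaces the
$L^2$-decay theory. Fourth, the nonlinear wave interactions reduce to a single
inequality, which follows from the triangle inequality and two averages of the
Huygens' kernel.

Several ingredients are borrowed. The Duhamel scheme with a pointwise ansatz is
that of \cite{LW,LN,WZ}. The use of the momenta and the cancellation of the two
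drag terms come from \cite{WZ}; we express the cancellation in the form familiar
for relaxation systems \cite{BHN}. Lemma \ref{lyap} is an instance of the
Shizuta--Kawashima method \cite{SK}, and Lemma \ref{spec} uses Kato's reduction
process \cite{Kato}. Plane waves and spherical means are classical \cite{John}.
Removing an explicit singular part and treating the rest by weighted $L^2$
estimates is an idea of Liu and Yu \cite{LY}, and the corrector in Lemma
\ref{high} is a linear version of the effective viscous flux \cite{Hoff}.

\medskip
\noindent\textbf{Notation.} We write $f\lesssim g$ for $f\le Cg$, and $f\sim g$
if also $g\lesssim f$. The positive constants $C$ and $\delta$ may change from
line to line and do not depend on $x$, $t$ or the data. We set
$\jp x=(1+|x|^2)^{1/2}$, and $M(D)$ is the Fourier multiplier with symbol
$M(\xi)$. For integers $\ell\ge0$ put
\[
T=1+t,\quad R=\sqrt T+|x|,\quad d=\sqrt T+\big||x|-ct\big|,\quad
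\psi_\ell=R^{-3-\ell}+T^{-1/2}d^{-3-\ell},\quad \psi=\psi_0 .
\]
Then $\psi_{\ell+1}\le T^{-1/2}\psi_\ell$, and \eqref{concl} is equivalent to
$|\partial^\alpha U|\lesssim\varepsilon_0T^{-|\alpha|/2}\psi$. Since
$R\le d+ct$ and $R+d\ge2+ct$, at every point
\begin{equation}\label{alt}
d\ge R/2\qquad\text{or}\qquad R\sim T .
\end{equation}

Section 2 contains the algebraic facts about the linearized system, and
Section 3 turns them into bounds for the Green's function. Theorem \ref{main} is
proved in Section 4. The appendix proves two convolution inequalities and the
energy estimate.

\section{Green's function}

\subsection{Linearization and reformulation}

Set $a=P'(\bar n)$, $b=\bar\rho/\bar n$, $\bar\mu=\mu/\bar n$ and
$\nu=(2\mu+\lambda)/\bar n>\bar\mu$, so that $c^2=\frac{a+b}{1+b}$. Define
\[
L(\xi)=-\bar\mu(\xi\cdot\xi)I-(\nu-\bar\mu)\xi\xi^{\top},\qquad
\A(\xi)=\begin{pmatrix}
0&-i\xi^{\top}&0&0\\ -i\xi&-I&0&bI\\ 0&0&0&-i\xi^{\top}\\ 0&I&-ia\xi&L(\xi)-bI
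\end{pmatrix}.
\]
Vectors in $\mathbb C^8$ are written $Z=(Z_1,Z_2,Z_3,Z_4)$, with blocks of sizes
$1,3,1,3$, and $J\omega=(0,0,0,\omega)$. The system \eqref{model} becomes
\begin{equation}\label{eq}
U_t=\A(D)U+\sum_{j=0}^4\B_j(D)q_j(U),
\end{equation}
where
\begin{align*}
\B_0&=\A(0), & q_0&=\big(0,\,(b-\rho/n)\omega,\,0,\,0\big),\\
\B_j&=i\xi_jI, & q_j&=-\big(0,\,m_jm/\rho,\,0,\,
   \omega_j\omega/n+(P(n)-P(\bar n)-a\eta)e_j\big)\quad(j=1,2,3),\\
\B_4&=JL(\xi), & q_4&=-\eta\omega/n .
\end{align*}
Each $q_j$ is smooth near $U=0$ and vanishes there to second order. The only term
not in divergence form is the nonlinear drag, and it carries the factor $\A(0)$.
The Green's function $G$ is defined by $\hat G(\xi,t)=e^{t\A(\xi)}$.

\subsection{A Lyapunov inequality}

\begin{lemma}\label{lyap}
Let $W_0=\operatorname{diag}(1,I,ab,bI)$. There are Hermitian matrices $W(\xi)$,
$\xi\in\R^3$, such that $(WZ,Z)\sim|Z|^2$, $|W-W_0|\lesssim|\xi|\jp\xi^{-2}$, and
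\begin{equation}\label{diss}
\re(W(\xi)\A(\xi)Z,Z)\le-\delta\Big(\frac{|\xi|^2}{\jp\xi^2}|Z|^2
+|Z_2-bZ_4|^2+|\xi|^2|Z_4|^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $Z'=\A(\xi)Z$, $Y=Z_2-bZ_4$ and $X=\re[(i\xi Z_1,Z_2)+(i\xi Z_3,Z_4)]$. Then
\begin{align*}
\tfrac12(W_0Z,Z)'&=-|Y|^2+b(LZ_4,Z_4)\le-|Y|^2-b\bar\mu|\xi|^2|Z_4|^2,\\
X'&=-|\xi|^2(|Z_1|^2+a|Z_3|^2)+|\xi\cdot Z_2|^2+|\xi\cdot Z_4|^2\\
&\qquad+\re[(i\xi Z_3,LZ_4+Y)-(i\xi Z_1,Y)]\\
&\le-\tfrac12|\xi|^2(|Z_1|^2+a|Z_3|^2)+C\jp\xi^2(|Y|^2+|\xi|^2|Z_4|^2).
\end{align*}
Define $W$ by $(WZ,Z)=(W_0Z,Z)+\delta_0\jp\xi^{-2}X$ with a small fixed
$\delta_0>0$. The two inequalities and $Z_2=Y+bZ_4$ give \eqref{diss}.
\end{proof}

\subsection{Spectral analysis near the origin}

Since $\A(0)^2=-(1+b)\A(0)$, the matrix $\A(0)$ is diagonalizable, with
eigenvalues $0$ and $-1-b$. Let $\Gamma_0$ and $\Gamma_1$ be the circles of
radius $\frac13$ about these two points. For $|\xi|<k_0$, with $k_0$ small, they
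enclose the spectrum of $\A(\xi)$. The spectral projection $\Pi(\xi)$ belonging
to $\Gamma_0$ is analytic in $\xi$.

\begin{lemma}\label{spec}
If $k_0$ is small, then for $-k_0<k<k_0$ and $\theta\in S^2$,
\[
e^{t\A(k\theta)}\Pi(k\theta)=\sum_{j=1}^4e^{t\Lambda_j(k)}\Pi_j(k,\theta).
\]
Here $\Lambda_j$ is analytic, $\Pi_j$ is a polynomial in $\theta$ whose
coefficients are analytic in $k$, and
\begin{equation}\label{eig}
\Lambda_j(k)=-ic_jk+O(k^2),\quad c_j\in\{0,\pm c\},\qquad
\re\Lambda_j(k)\le-\delta k^2,\qquad \Pi_j(0,\theta)\A(0)=0 .
\end{equation}
\end{lemma}

\begin{proof}
The matrix $\A(k\theta)$ acts on $(Z_1,\theta\cdot Z_2,Z_3,\theta\cdot Z_4)$ and on
$\big((I-\theta\theta^{\top})Z_2,(I-\theta\theta^{\top})Z_4\big)$ by
\[
\A_1(k)=\begin{pmatrix}0&-ik&0&0\\-ik&-1&0&b\\0&0&0&-ik\\0&1&-iak&-b-\nu k^2\end{pmatrix}
\quad\text{and}\quad
\A_2(k)=\begin{pmatrix}-1&b\\1&-b-\bar\mu k^2\end{pmatrix},
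\]
respectively. These blocks do not depend on $\theta$, and the passage to these
components and back is polynomial in $\theta$.

The eigenvalue $0$ of $\A_2(0)$ is simple. It continues to an analytic eigenvalue
$\Lambda_4=O(k^2)$ with an analytic projection. For the other block,
\[
\det(\Lambda-\A_1)=(\Lambda^2+\Lambda+k^2)\big(\Lambda^2+(b+\nu k^2)\Lambda+ak^2\big)-b\Lambda^2 .
\]
Hence $k^{-3}\det(kz-\A_1)$ is a polynomial in $(z,k)$, equal to
$(1+b)z(z^2+c^2)$ at $k=0$. The simple roots $0,\pm ic$ continue to analytic
roots $z_j(k)$, and we put $\Lambda_j=kz_j$ for $j=1,2,3$. Let $\Pi^1(k)$ be the
spectral projection of $\A_1(k)$ belonging to $\Gamma_0$. It has rank three, and
$k^{-1}\A_1\Pi^1$ is analytic because $\A_1(0)\Pi^1(0)=0$. So the eigenprojections
\[
\Pi^1\prod_{j'\ne j}\frac{k^{-1}\A_1\Pi^1-z_{j'}}{z_j-z_{j'}}
\]
are analytic at $k=0$ too. The bound on $\re\Lambda_j$ is \eqref{diss} applied to
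an eigenvector. The last identity in \eqref{eig} is $\Pi_j\A=\Lambda_j\Pi_j$ at
$k=0$.
\end{proof}

\section{Pointwise space-time behavior of Green's function}

Choose an even $\chi\in C_c^\infty(-k_0,k_0)$ equal to $1$ near $0$, and write
$G=G^l+G^h$ with
\[
\hat G^l=\chi(|\xi|)e^{t\A}\Pi,\qquad \hat G^h=e^{t\A}\big(I-\chi(|\xi|)\Pi\big).
\]
Thus $G^h$ contains the middle and high frequencies together with the damped low
frequency modes.

\subsection{Low frequency part}

\begin{lemma}\label{low}
For every $\alpha$, we have $|\partial^\alpha G^l|\lesssim\psi_{|\alpha|}$ and
$|\partial^\alpha G^l\A(0)|\lesssim\psi_{|\alpha|+1}$.
\end{lemma}

\begin{proof}
Use $\int_{\R^3}F\,d\xi=\frac12\int_{S^2}\int_\R F(k\theta)k^2\,dk\,d\theta$ in the
inversion formula. By Lemma \ref{spec}, each entry of $\partial^\alpha G^l$ is a
finite sum of terms
\[
\mathcal I=\int_{S^2}p(\theta)f^{(\ell+2)}(x\cdot\theta)\,d\theta,\qquad
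f(y)=\int_\R e^{iky+t\Lambda_j(k)}h(k)\,dk,
\]
where $\ell=|\alpha|$, $p$ is a polynomial and $h\in C_c^\infty(-k_0,k_0)$. The
same holds for $\partial^\alpha G^l\A(0)$ with $\ell=|\alpha|+1$, because
$\Pi_j(k,\theta)\A(0)=(\Pi_j(k,\theta)-\Pi_j(0,\theta))\A(0)$ contains a factor
$k$. We show that $|\mathcal I|\lesssim\psi_\ell$.

Regard $h(k)e^{t(\Lambda_j(k)+ic_jk)}$ as a function of $\zeta=\sqrt Tk$. By
\eqref{eig} it is $O(e^{-\delta\zeta^2})$, and on its support every
$\zeta$-derivative of the exponent is $O(\jp\zeta)$. It is therefore bounded in
the Schwartz class, uniformly in $t\ge0$. Taking the Fourier transform gives
\begin{equation}\label{pulse}
|f^{(N)}(y)|\lesssim T^{-\frac{N+1}2}\Big(1+\frac{|y-c_jt|}{\sqrt T}\Big)^{-\ell-3},
\qquad 0\le N\le\ell+2 .
\end{equation}
If $|x|\le\sqrt T$, this already yields
$|\mathcal I|\lesssim T^{-(\ell+3)/2}\lesssim R^{-\ell-3}$.

Let $|x|>\sqrt T$, so that $|x|\sim R$. Take an orthonormal basis
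$e=x/|x|,e',e''$. Then
\[
\mathcal I=\int_{-1}^1\tilde p(z)f^{(\ell+2)}(|x|z)\,dz,\qquad
\tilde p(z)=\int_0^{2\pi}p\big(ze+\sqrt{1-z^2}\,(e'\cos\varphi+e''\sin\varphi)\big)\,d\varphi .
\]
The terms with an odd power of $\sqrt{1-z^2}$ integrate to zero. So $\tilde p$ is
a polynomial whose degree and coefficients are bounded independently of $x$.
Integrating by parts $\ell+2$ times and using \eqref{pulse}, we get
\[
|\mathcal I|\lesssim\frac{\|f\|_{L^1}}{|x|^{\ell+3}}
+\sum_{N=0}^{\ell+1}\frac{|f^{(N)}(|x|)|+|f^{(N)}(-|x|)|}{|x|^{\ell+2-N}}
\lesssim R^{-\ell-3}+\frac{\sqrt T}R\,d^{-\ell-3}.
\]
In either case of \eqref{alt}, the right side is $O(\psi_\ell)$.
\end{proof}

\subsection{High frequency part}

For a matrix symbol $M$ and $p\in\R$, let
\[
[M]_p=\max_{|\beta|\le7}\ \sup_\xi\ \jp\xi^{-p}|\partial_\xi^\beta M(\xi)| .
\]
We say that $M$ has order $p$ if $[M]_p<\infty$. By the Leibniz rule,
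$[MM']_{p+p'}\lesssim[M]_p[M']_{p'}$. Let $B_y$ be the unit ball centered at $y$.
Fix $\phi\in C_c^\infty(B_0)$ with $\int\phi=1$, and put $\phi_y=\phi(\cdot-y)$.

\begin{lemma}\label{local}
If $\sigma>p+\frac32$ and $f\in H^\sigma$, then
\[
|M(D)f(x)|\lesssim[M]_p\int_{\R^3}\jp{x-y}^{-7}\|\phi_yf\|_{H^\sigma}\,dy .
\]
\end{lemma}

\begin{proof}
For $g$ supported in $B_0$ and $|\beta|\le7$, the Cauchy--Schwarz inequality gives
\[
\|x^\beta M(D)g\|_{L^\infty}\lesssim\|\partial_\xi^\beta(M\hat g)\|_{L^1}
\lesssim[M]_p\sum_{\beta'\le\beta}\|x^{\beta'}g\|_{H^\sigma}
\lesssim[M]_p\|g\|_{H^\sigma}.
\]
Translate this estimate and use $f=\int\phi_yf\,dy$.
\end{proof}

The hypothesis \eqref{hyp} gives one derivative fewer for the viscous phase. For
the corresponding columns of $G^h$ we therefore split off an explicit term. Put
\[
\kappa=a/\nu,\qquad \K(\xi)=\operatorname{diag}\big(-\kappa,\,L(\xi)-\kappa I\big),
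\qquad E_0(\eta,\omega)=(0,0,\eta,\omega).
\]

\begin{lemma}\label{high}
For $t>0$,
\begin{align}
[\hat G^h(t)]_0&\lesssim e^{-\delta t},\label{h1}\\
[\hat G^h(t)E_0-E_0e^{t\K}]_{-3/4}&\lesssim e^{-\delta t},\label{h2}\\
[\hat G^h(t)\B_j]_{5/4}&\lesssim t^{-3/8}e^{-\delta t},\qquad 0\le j\le4.\label{h3}
\end{align}
\end{lemma}

\begin{proof}
We have
\[
\hat G^h=\frac{\chi}{2\pi i}\oint_{\Gamma_1}e^{tz}(z-\A)^{-1}dz+(1-\chi)e^{t\A}.
\]
The first term obeys \eqref{h1} because $\re z\le-\frac23$ on $\Gamma_1$. For the
second, recall that $\A$ is a polynomial in $\xi$. For $\zeta\in\mathbb C^3$ with
$|\zeta|\le1$,
\[
|(\A(\xi+\zeta)-\A(\xi))Z|\lesssim|\zeta|\,(|Z|+|\xi||Z_4|).
\]
On the support of $1-\chi$ we have $|\xi|\gtrsim1$, so \eqref{diss} gives
\[
\re(W(\xi)\A(\xi+\zeta)Z,Z)\le-(\delta-C|\zeta|)(|Z|^2+|\xi|^2|Z_4|^2).
\]
Hence $|e^{t\A(\xi+\zeta)}|\lesssim e^{-\delta t}$ for $\zeta$ in a fixed complex
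ball. Cauchy's estimates now prove \eqref{h1}.

Next, $e^{L(\xi)}$ is a Schwartz function and $e^{tL(\xi)}=e^{L(\sqrt t\xi)}$.
Since $\jp{\sqrt t\xi}^2\ge\frac tT\jp\xi^2$, it follows that
\begin{equation}\label{heat}
[e^{t(L-\kappa)}]_{-p}\lesssim t^{-p/2}e^{-\delta t}\qquad(p\ge0).
\end{equation}
Let $w=-i\kappa\xi\jp\xi^{-2}$ and $E(\eta,\omega)=(0,0,\eta,\omega+\eta w)$. Using
$-ia\xi=\nu\jp\xi^2w$ and $Lw=-\nu|\xi|^2w$, we find
\[
(\A E-E\K)(\eta,\omega)=\eta\big(0,\,bw,\,\kappa\jp\xi^{-2},\,(\nu+\kappa-b)w\big)
+\big(0,\,b\omega,\,-i\xi\cdot\omega,\,(\kappa-b)\omega\big).
\]
The coefficient of $\eta$ has order $-1$ and that of $\omega$ has order $1$. So
\eqref{heat} with $p=\frac74$ gives
$[(\A E-E\K)e^{s\K}]_{-3/4}\lesssim s^{-7/8}e^{-\delta s}$. Differentiating
$\hat G^h(t-s)Ee^{s\K}$ in $s$ shows that
\[
\hat G^h(t)E=(I-\chi\Pi)Ee^{t\K}+\int_0^t\hat G^h(t-s)(\A E-E\K)e^{s\K}\,ds .
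\]
Both $E-E_0$ and $\chi\Pi$ have order $-1$, and $[e^{t\K}]_0\lesssim e^{-\delta t}$.
Together with \eqref{h1}, this proves \eqref{h2}.

For $j\le3$, \eqref{h3} follows from \eqref{h1}. The last three columns of
\eqref{h2}, and \eqref{heat} with $p=\frac34$, give
$[\hat G^h(t)J]_{-3/4}\lesssim t^{-3/8}e^{-\delta t}$. This covers $j=4$.
\end{proof}

\section{Pointwise estimate for nonlinear problem}

Lemma \ref{energy} provides the global solution, with
$\|U(t)\|_{H^5}\lesssim\varepsilon_0$. By \eqref{eq},
\begin{equation}\label{duh}
U(t)=G(t)*U_0+\sum_{j=0}^4\int_0^tG(t-s)*\B_j(D)q_j(U(s))\,ds .
\end{equation}
Throughout this section $|\alpha|\le1$.

\medskip
\noindent\textbf{Initial propagation.} Lemmas \ref{low} and \ref{conv1} give
$|\partial^\alpha G^l*U_0|\lesssim\varepsilon_0T^{-|\alpha|/2}\psi$. For $G^h$, put
$U'=(\varrho_0,m_0,0,0)$ and $U''=(\eta_0,\omega_0)$. Then
\begin{equation}\label{split}
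\partial^\alpha G^h*U_0=\partial^\alpha\hat G^h(D)U'
+\partial^\alpha(\hat G^hE_0-E_0e^{t\K})(D)U''
+e^{-\kappa t}\big(0,0,\partial^\alpha\eta_0,e^{tL(D)}\partial^\alpha\omega_0\big).
\end{equation}
The first two multipliers have orders $1$ and $\frac14$. By interpolation,
\eqref{hyp} and $\frac34\cdot2r\ge3$,
\[
\|\phi_yU'\|_{H^{11/4}}+\|\phi_yU''\|_{H^2}
\lesssim\big(\|\phi_yU'\|_{H^2}+\|\phi_yU''\|_{H^1}\big)^{3/4}\|U_0\|_{H^5}^{1/4}
\lesssim\varepsilon_0\jp y^{-3}.
\]
Since $\jp y^{-3}\lesssim\jp x^{-3}\jp{x-y}^3$, Lemmas \ref{local} and \ref{high}
bound the first two terms of \eqref{split} by
$C\varepsilon_0e^{-\delta t}\jp x^{-3}$. The third term has the same bound by
\eqref{hyp}, because the kernel of $e^{tL(D)}$ is $t^{-3/2}\Phi(x/\sqrt t)$ with
$\Phi$ a Schwartz function. As $R\lesssim\sqrt T\jp x$, we conclude that
\begin{equation}\label{lin}
|\partial^\alpha G(t)*U_0|\lesssim\varepsilon_0T^{-|\alpha|/2}\psi .
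\end{equation}

\medskip
\noindent\textbf{Nonlinear coupling.} We do not yet know that $U/\psi$ is bounded,
so we add a small constant to the weight. Fix $t_*>0$ and
$0<\vartheta\le(1+t_*)^{-3/2}$. Put $\Psi=\psi+\vartheta$ and, for $t\le t_*$,
\[
\M(t)=\max_{|\alpha|\le1}\ \sup_{0\le s\le t,\ y\in\R^3}
(1+s)^{|\alpha|/2}\,\frac{|\partial^\alpha U(y,s)|}{\Psi(y,s)} .
\]
This function is finite and continuous, because $U\in C([0,t_*];W^{1,\infty})$ and
$\Psi\ge\vartheta$. Also $\M(0)\lesssim\varepsilon_0$. No constant below depends on
$t_*$ or $\vartheta$.

Consider first the contribution of $G^l$ to the integrals in \eqref{duh}. By Lemma
\ref{low}, the kernel with symbol $\xi^\alpha\hat G^l\B_j$ is
$O(T^{-|\alpha|/2}\psi_1)$ for every $j$, including the drag term $j=0$. Moreover,
\[
|\partial^\alpha q_j(U(s))|\lesssim\M(t)^2(1+s)^{-|\alpha|/2}\Psi(s)^2 .
\]
Place $\partial^\alpha$ on the kernel for $s<t/2$ and on $q_j(U)$ for $s>t/2$. By
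Lemma \ref{conv2} and $t\vartheta\le1$, the contribution to $\partial^\alpha U$ is
at most
\begin{equation}\label{nl}
C\M(t)^2T^{-|\alpha|/2}\int_0^t\psi_1(t-s)*\big(\psi(s)^2+\vartheta^2\big)\,ds
\lesssim\M(t)^2T^{-|\alpha|/2}\Psi .
\end{equation}

Now consider $G^h$. Since $\Psi(y,s)\le3(1+s)^{-3/2}$, we have
$|\nabla U(s)|\lesssim\M(t)(1+s)^{-2}$. Interpolation on $B_y$ gives
\[
\|U(s)\|_{H^4(B_y)}\lesssim\|U\|_{L^2(B_y)}
+\|\nabla U\|_{L^2(B_y)}^{1/4}\|\nabla U\|_{H^4(B_y)}^{3/4}
\lesssim(\M(t)+\varepsilon_0)(1+s)^{-1/2}.
\]
The functions $R$, $d$ and $T$ are Lipschitz and at least $1$. Hence each of them
changes by a factor $O((1+t-s)\jp{x-y})$ between $(x,t)$ and $B_y\times\{s\}$, and
$T$ by at most $1+t-s$. It follows that
\[
(1+s)^{-1/2}\sup_{B_y}\Psi(\cdot,s)\lesssim(1+t-s)^4\jp{x-y}^3\,T^{-1/2}\Psi(x,t).
\]
Write $q_j(U)=\tilde q_j(U)U$ with $\tilde q_j$ smooth and $\tilde q_j(0)=0$. Moser's
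product and composition inequalities on $B_y$ then give
\begin{align*}
\|\phi_yq_j(U(s))\|_{H^4}&\lesssim\|U(s)\|_{L^\infty(B_y)}\|U(s)\|_{H^4(B_y)}\\
&\lesssim\M(t)(\M(t)+\varepsilon_0)(1+t-s)^4\jp{x-y}^3\,T^{-1/2}\Psi(x,t).
\end{align*}
Apply \eqref{h3} and Lemma \ref{local} with $p=\frac94$ and $\sigma=4$. The
functions $\tau^{-3/8}(1+\tau)^4e^{-\delta\tau}$ on $(0,\infty)$ and $\jp z^{-4}$ on
$\R^3$ are integrable, so the contribution of $G^h$ to $\partial^\alpha U$ is at most
\begin{equation}\label{nh}
C\M(t)(\M(t)+\varepsilon_0)\,T^{-1/2}\Psi(x,t).
\end{equation}

Combining \eqref{lin}, \eqref{nl} and \eqref{nh}, we obtain a constant $C_0$ such that
\[
\M(0)\le C_0\varepsilon_0,\qquad
\M(t)\le C_0\big(\varepsilon_0+\varepsilon_0\M(t)+\M(t)^2\big)\quad(0\le t\le t_*).
\]
For small $\varepsilon_0$, continuity forces $\M(t_*)\le2C_0\varepsilon_0$. Letting
$\vartheta\to0$ gives \eqref{concl} on $[0,t_*]$. Since $t_*$ is arbitrary, the proof
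of Theorem \ref{main} is complete. \qed

\section{Appendix}

Inequalities like the next two are known; see \cite{LW,LN,WW} and, for a geometric
discussion, \cite{LWW}. We give direct proofs. The dilation $x\mapsto cx$ changes the
weights only by bounded factors, so in both proofs we take $c=1$. Polar coordinates
and $|x|\le t+d$ give
\begin{equation}\label{int}
\int_{\R^3}R^{-p}\,dx\lesssim T^{\frac{3-p}2}\quad(p>3),\qquad
\int_{\R^3}|x|^jd^{-p}\,dx\lesssim T^{j+\frac{5-p}2}\quad(j\ge-2,\ p>j+3).
\end{equation}

\begin{lemma}\label{conv1}
We have $\psi(t)*\jp\cdot^{-21/5}\lesssim\psi(t)$.
\end{lemma}

\begin{proof}
Let $g$ be $R(\cdot,t)$ or $d(\cdot,t)$. Then $g$ is $1$-Lipschitz, and
$\|g^{-3}\|_{L^{5/3}}\lesssim1$ by \eqref{int}. For $|y|\le g(x)/2$ we have
$g(x-y)\ge g(x)/2$. H\"older's inequality on the remaining set gives
\[
\int g(x-y)^{-3}\jp y^{-21/5}dy\lesssim g(x)^{-3}
+\Big(\int_{|y|>g(x)/2}|y|^{-21/2}dy\Big)^{2/5}\lesssim g(x)^{-3}.\qedhere
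\]
\end{proof}

\begin{lemma}\label{conv2}
We have $\|\psi_1(t)\|_{L^1}\lesssim1$ and
$\int_0^t\psi_1(t-s)*\psi(s)^2\,ds\lesssim\psi(t)$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{int}. In the second we may assume $|x|\ge1$,
since a unit shift of $x$ changes both sides by bounded factors. We evaluate $R,d,T$
at $(x,t)$, and use the subscripts $1$ and $2$ for their values at $(x-y,t-s)$ and
$(y,s)$. Put
\[
K_D=R_1^{-4},\quad K_H=T_1^{-1/2}d_1^{-4},\qquad
Q_D=R_2^{-6},\quad Q_H=T_2^{-1}d_2^{-6},\quad Q=Q_D+Q_H .
\]
We must bound $\iint(K_D+K_H)Q$, where the integral is over $0<s<t$ and $y\in\R^3$.
By \eqref{int} and \eqref{alt},
\[
\iint K_D\lesssim\sqrt T,\qquad\iint K_H\lesssim T,\qquad\iint Q\lesssim1,\qquad
Q\lesssim R_2^{-4}.
\]

\emph{Step 1: the triangle inequality.} Since $R\le R_1+R_2$, one of $R_1,R_2$ is at
least $R/2$. Thus $K_DQ\lesssim R^{-4}(Q+K_D)$, and
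$\iint K_DQ\lesssim R^{-4}\sqrt T\le R^{-3}$. If $R\ge4T$, then $R_1\ge R/2$ implies
$d_1\ge R_1-t\ge R/4$, and the same argument gives
$\iint K_HQ\lesssim R^{-4}T\le R^{-3}$. So it remains to treat $K_HQ$ when
$1\le|x|\le4T$.

Where $s+|y|\le d/3$, we have $d_1\ge d-\frac32s-|y|\ge d/2$. This region contributes
at most $Cd^{-4}\le CT^{-1/2}d^{-3}$. On its complement $\Omega$ we shall prove
\begin{equation}\label{goal}
\iint_\Omega K_HQ\lesssim R^{-2}d^{-6/5}.
\end{equation}
This suffices by \eqref{alt}. Indeed, the right side is $O(R^{-3})$ if $d\ge R/2$, and
it is comparable to $(R^{-3})^{3/5}(T^{-1/2}d^{-3})^{2/5}\le\psi$ if $R\sim T$.

\emph{Step 2: for $Q_D$, average the kernel in time.} Let $z=x-y$. Applying
\eqref{alt} at $(z,t-s)$ gives
\[
K_H\lesssim(T_1+|z|^2)^{-2}+|z|^{-1/2}\big(|z|^{1/2}+\big||z|-(t-s)\big|\big)^{-4},
\qquad\text{so}\qquad\int_0^tK_H\,ds\lesssim|z|^{-2}.
\]
On $\Omega$ we have $R_2^2\ge s+|y|>d/3$, hence $R_2\gtrsim\sqrt d+|y|$. Rescaling the
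elementary bound $|\cdot|^{-2}*\jp\cdot^{-6}\lesssim\jp\cdot^{-2}$, we get
\[
\iint_\Omega K_HQ_D\lesssim\int\frac{dy}{|x-y|^2(\sqrt d+|y|)^6}
\lesssim\frac{d^{-3/2}}{(\sqrt d+|x|)^2}\lesssim R^{-2}d^{-3/2}.
\]
The last step uses $(\sqrt d+|x|)^2\ge d+|x|\ge T$.

\emph{Step 3: for $Q_H$, average the kernel over spheres.} For $F\ge0$,
\[
\int_{S^2}F\big(\big|x-|y|\theta\big|\big)\,d\theta
=\frac{2\pi}{|x||y|}\int_{||x|-|y||}^{|x|+|y|}F(\tau)\,\tau\,d\tau
\le\frac1{2|x||y|}\int_{\R^3}\frac{F(|z|)}{|z|}\,dz .
\]
By \eqref{int}, the mean of $K_H$ over the directions of $y$ is therefore
$O\big((T_1|x||y|)^{-1}\big)$. Now $Q_H$ is radial in $y$, and
$1\lesssim((s+|y|)/d)^{6/5}$ on $\Omega$. Using \eqref{int} again,
\[
\iint_\Omega K_HQ_H\lesssim\frac{d^{-6/5}}{|x|}\iint\frac{(s+|y|)^{6/5}Q_H}{T_1|y|}
\lesssim\frac{d^{-6/5}}{|x|}\int_0^t\frac{ds}{T_1T_2^{13/10}}
\lesssim\frac{d^{-6/5}}{T|x|}.
\]
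Since $R^2\lesssim T|x|$ for $1\le|x|\le4T$, \eqref{goal} follows.
\end{proof}

The last lemma is also known \cite{Choi,WZZ}. We include it because Lemma \ref{lyap}
makes the usual energy argument of Matsumura and Nishida \cite{MN} short.

\begin{lemma}\label{energy}
If $\|U_0\|_{H^5}$ is small, then \eqref{model}--\eqref{data} has a unique global
classical solution $U\in C([0,\infty);H^5)$, and
$\|U(t)\|_{H^5}\lesssim\|U_0\|_{H^5}$.
\end{lemma}

\begin{proof}
Let $g(n)=\sqrt{P'(n)/a}$ and
\[
V=\Big(\bar\rho\log\frac\rho{\bar\rho},\ \bar\rho u,\
\bar n\int_{\bar n}^n\frac{g(\tau)}\tau\,d\tau,\ \bar nv\Big).
\]
Then $V=U+O(|U|^2)$ is a smooth change of variables near $0$, so small $H^5$ norms of
$U$ and $V$ are comparable. With $Y=V_2-bV_4$, the system reads
\begin{align*}
(\partial_t+u\cdot\nabla)V_1+\dv V_2&=0, &
(\partial_t+u\cdot\nabla)V_2+\nabla V_1&=-Y,\\
(\partial_t+v\cdot\nabla)V_3+g\dv V_4&=0, &
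(\partial_t+v\cdot\nabla)V_4+ag\nabla V_3&=\frac{\bar n}nL(D)V_4+\frac\rho{bn}Y .
\end{align*}
It is symmetric hyperbolic in $(V_1,V_2,V_3)$ and strongly parabolic in $V_4$. The
local theory of such systems \cite{VH,Kaw} gives $t_0>0$ with the following property:
every sufficiently small datum in $H^5$ has a unique solution $V\in C([0,t_0];H^5)$,
and $\nabla V_4\in L^2(0,t_0;H^5)$. This solution is classical by Sobolev embedding. It
remains to prove an a priori bound while $\|V\|_{H^5}$ is small.

Write the system as $V_t=\A(D)V+N$, where
\[
N=\sum_{j=1}^3C_j(V)\partial_jV+J\tilde N,\qquad
\tilde N=\Big(\frac{\bar n}n-1\Big)L(D)V_4+\Big(\frac\rho{bn}-1\Big)Y .
\]
The matrices $C_j$ are smooth, $C_j(0)=0$, and $W_0C_j$ is symmetric. Put
\[
\mathcal E=\sum_{|\alpha|\le5}(W(D)\partial^\alpha V,\partial^\alpha V)_{L^2}\sim\|V\|_{H^5}^2,
\qquad
\mathcal D=\|\nabla V\|_{H^4}^2+\|Y\|_{H^5}^2+\|\nabla V_4\|_{H^5}^2 .
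\]
The algebra property of $H^4$ and H\"older's inequality give
$\|N\|_{H^4}+\|\tilde N\|_{H^4}+\|N\|_{L^{6/5}}\lesssim(\mathcal E\mathcal D)^{1/2}$.
By Lemma \ref{lyap} and Plancherel's theorem,
\[
\tfrac12\mathcal E'+\delta\mathcal D\le
\sum_{|\alpha|\le5}(W_0\partial^\alpha N,\partial^\alpha V)_{L^2}
+C\|N\|_{H^4}\|\nabla V\|_{H^4}.
\]
Every term on the right is $O(\mathcal E^{1/2}\mathcal D)$. For $\alpha=0$ use
$\|V\|_{L^6}\lesssim\|\nabla V\|_{L^2}$, and for $1\le|\alpha|\le4$ use the
Cauchy--Schwarz inequality. For $|\alpha|=5$, move one derivative from $\tilde N$ onto
$V_4$, integrate the symmetric term
$(W_0C_j\partial_j\partial^\alpha V,\partial^\alpha V)_{L^2}$ by parts, and use
$\|[\partial^\alpha,C_j(V)]\partial_jV\|_{L^2}\lesssim\|V\|_{H^5}\|\nabla V\|_{H^4}$.
As usual, Friedrichs mollifiers justify the computation at top order. Thus
$\mathcal E$ does not increase while it is small, and the local solution continues for
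all time with the stated bound.
\end{proof}

\end{document}
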